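\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{ex}{Example}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\mA{\mathcal{A}}
\def\mC{\mathcal{C}}
\def\mF{\mathcal{F}}
\def\mK{\mathcal{K}}
\def\mL{\mathcal{L}}
\def\mO{\mathcal{O}}
\def\mS{\mathcal{S}}
\def\mV{\mathcal{V}}
\def\mW{\mathcal{W}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bs{{\bf s}}

\title{Frequency Hopping Sequence Sets of Arbitrary Length near the Singleton Bound via Vector Bundles on Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $M$ frequency hopping sequences (FHS for short) of length $N$ over $\ell$ frequencies with Hamming correlation $\lambda<N$ obeys the Singleton bound $MN\le\ell^{\lambda+1}$. The known constructions near this bound come from cyclic Reed-Solomon type codes over $\F_q$, and require $N$ to divide $q-1$, $q$ or $q+1$. In this paper, we replace these linear codes by the line subbundles of a rank two bundle on an elliptic curve. For every length $N$, every large alphabet size $\ell$ and every $1\le\lambda<N$ with $N\lambda\le\ell^{0.89}$, we obtain $(\frac12-o(1))\ell^{\lambda+1}/N$ sequences, provided that $N$ or $\lambda$ is odd. Thus, invariance under cyclic shifts costs only about one bit, however large $\lambda$ is. As a consequence, the smallest correlation of $M$ sequences in this range is within $2$ of the Singleton bound. For odd $N$, it equals the bound unless $MN$ is just below a power of $\ell$. In addition, for almost all $N$, a constant fraction of the Singleton bound is reached with at most $3N+1$ frequencies.
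\end{abstract}

\section{Introduction}
In a frequency-hopping multiple access system, each user changes carrier frequency according to an assigned periodic sequence. Two users interfere when they occupy the same frequency at the same time. Since their clocks are not synchronized, the number of such hits must be small under every relative delay. A designer therefore wants many sequences with small Hamming correlation, at a length and an alphabet size which are fixed by the system.

Two kinds of bounds limit what is possible. The Lempel-Greenberger and Peng-Fan bounds \cite{LG74,PF} are the relevant ones when the sequences are long and few. When the length $N$ is at most the alphabet size $\ell$, these bounds never exceed $1$. The trade-off between the family size $M$ and the correlation $\lambda$ is then governed by the Singleton bound $MN\le\ell^{\lambda+1}$ \cite{Ding09,Yang11}.

For both kinds, the algebraic constructions let the time shift act as an automorphism of the projective line over a finite field. This ties the length to the size of the field. For instance, Niu and Xing \cite{NX} combined additive and multiplicative groups to get flexible alphabet sizes for the Peng-Fan bound, but their basic length remains $q^m-1$. The purpose of this paper is to remove the arithmetic restriction on the length in the Singleton regime.

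\subsection{Known results}
We recall the ways of obtaining large families which are relevant to our construction.
\begin{itemize}
\item[(1)] FHS sets meeting the Singleton bound were obtained from linear cyclic MDS codes in \cite{Ding09,Ding10,Yang11,CLLL}. These need $N$ to divide $q-1$, $q$ or $q+1$. Some such restriction is unavoidable for linear codes. Luo et al.\ \cite[proof of Theorem 1.2]{LCLL} showed that a nontrivial linear cyclic MDS code over $\F_q$, whose length $N$ is prime to $q$ and divisible by $3$ or $4$, has $N\mid q^2-1$.

To use these codes for given $N$ and $\ell$ with only a constant loss, one needs such a $q$ within $O(\ell/\lambda)$ of $\ell$. The standard consequences of the generalized Riemann hypothesis supply it only for $N\lambda\le\ell^{1/2-\epsilon}$. When $\ell=O(N)$, there is no suitable $q$ for almost all $N$.

\item[(2)] Gilbert-Varshamov arguments \cite{NXY,ZSG} put no restriction on the length. However, their loss against the Singleton bound is roughly $\binom{N}{\lambda+1}$.

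\item[(3)] One can truncate Reed-Solomon codewords and use disjoint alphabets on the two halves of the period. This works for every length, and loses a factor of about $2^{\lambda}$. We include the short argument as Lemma \ref{l:trunc}.
\end{itemize}

\subsection{Our result}
Our construction is the following. Here $\omega(N)$ is the number of distinct prime factors of $N$.

\begin{theorem}\label{t:1}
Let $q\ge7$ be a prime, and let $a,N\ge2$ be integers with $|aN-q-1|\le2\sqrt q$. Put $b=\lfloor a/2\rfloor$ if $N$ is odd and $b=\lfloor(a-1)/2\rfloor$ if $N$ is even, and assume that $b\ge1$. Then for every $1\le\lambda<N$ such that $N$ or $\lambda$ is odd, there is an $(N,M,\lambda;q+1)$ FHS set with
\[
M\ge\left(b\Big(1-\frac5q\Big)-\frac{2\omega(N)}N\right)q^{\lambda}
=\left(1-O\Big(\frac{\log q}q\Big)\right)b\,q^{\lambda}.
\]
\end{theorem}

The hypothesis asks only that a multiple of $N$ lie near $q$. This is weak enough to reach arbitrary parameters. Denote by $A(N,\lambda;\ell)$ the largest $M$ for which an $(N,M,\lambda;\ell)$ FHS set exists.

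\begin{theorem}\label{t:2}
As $\ell\to\infty$, the following holds uniformly for all $1\le\lambda<N$ with $N\lambda\le\ell^{0.89}$:
\[
1\ \ge\ \frac{A(N,\lambda;\ell)}{\ell^{\lambda+1}/N}\ \ge\
\begin{cases}
\frac12-o(1)&\mbox{if $N$ or $\lambda$ is odd,}\\[1mm]
(1-o(1))\max\{2^{-\lambda},\frac1{2\ell}\}&\mbox{if $N$ and $\lambda$ are even.}
\end{cases}
\]
\end{theorem}

Denote by $\Lambda(N,M;\ell)$ the smallest maximum Hamming correlation of $M$ sequences of length $N$ over $\ell$ frequencies. The Singleton bound on this quantity is $s=\lceil\log_\ell(MN)\rceil-1$.

\begin{theorem}\label{t:3}
Let $\ell$ be sufficiently large. Assume that $1\le s\le N-3$ and $N(s+2)\le\ell^{0.89}$. Then
\[s\le\Lambda(N,M;\ell)\le s+2.\]
The upper bound improves to $s+1$ if $N$ is odd or $s$ is even. Furthermore, $\Lambda(N,M;\ell)=s$ if $N$ or $s$ is odd and $3MN\le\ell^{s+1}$.
\end{theorem}

Note that $\ell^s<MN\le\ell^{s+1}$, so the last condition excludes only the top factor of $3$ in a range of ratio $\ell$. For comparison, method (3) gives a correlation of about $s+s/\log_2\ell$.

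For almost all lengths, the alphabet need only be proportional to the length, and $\lambda$ is not restricted in size.

\begin{theorem}\label{t:4}
For all but $O(X^{0.61})$ integers $N\le X$, there is an alphabet size $N<\ell\le3N+1$ such that
\[A(N,\lambda;\ell)\ge\frac15\cdot\frac{\ell^{\lambda+1}}N\]
for every $1\le\lambda<N$ for which $N$ or $\lambda$ is odd.
\end{theorem}

We point out the limits of these results. They concern $N<\ell$, and they do not settle the existence of optimal sets for the Peng-Fan bound when $N>\ell$. For bounded $\lambda$ they improve on method (3) by at most a constant factor. The gain is that the loss no longer grows exponentially with $\lambda$. Finally, we have not removed the parity condition.

\subsection{Our techniques}
The construction has four steps:
\begin{itemize}
\item[(i)] take an elliptic curve $E$ over $\F_q$ with a cyclic subgroup $G$ of order $N$, and use $G$ as the set of time slots;
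\item[(ii)] construct a rank two bundle $\mV$ on $E$ such that $G$ acts on the family of projective lines $\PP(\mV)$;
\item[(iii)] to each line subbundle $\mL\subset\mV$, attach the sequence of its fibres over $G$;
\item[(iv)] restrict the class of $\mL$ so that two subbundles cannot meet at $\lambda+1$ points of $G$.
\end{itemize}
The key step is (ii). A Riemann-Roch space on $E$ is invariant under $G$ only if its divisor is, and then the degree is a multiple of $N$. Hence the usual linear elliptic codes of length $N$ do not inherit the cyclic symmetry. On the other hand, the set of all subbundles of a given degree is invariant, whatever the degree. Two such subbundles meet in $\lambda+1$ points, and step (iv) moves one of these points out of $G$ at the price of half of the family.

Several ingredients have earlier sources. The freedom to vary the order of an elliptic curve is the idea behind Lenstra's factoring method \cite{Lenstra}. It was used for binary sequences of flexible length in \cite{JMXZ}. Nonlinear codes made of all rational functions of bounded degree, which correspond to the trivial bundle, are due to Elkies \cite{Elkies}; see also \cite{SX}. The coset argument in (iv) is modelled on the construction of linear MDS elliptic codes \cite{Munuera,CHHZ}. The bundles themselves belong to Atiyah's classification \cite{Atiyah}. The case $\lambda=1$ is related to the symmetric Sidon sets in generalized Jacobians studied in \cite{FFK}.

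\subsection{Organization}
Section 2 collects the facts which we need on FHS sets, elliptic curves and primes. In Section 3, we give the construction and prove Theorem \ref{t:1}. In Section 4, we pass to arbitrary alphabet sizes and prove Theorems \ref{t:2}--\ref{t:4}. Section 5 concludes the paper.

\section{Preliminaries}
Let $\mF$ be a set of $\ell$ frequencies. For $\bx,\by\in\mF^N$, the Hamming correlation at delay $\tau\in\Z_N$ is
\[H_{\bx\by}(\tau)=|\{i\in\Z_N:\ x_i=y_{i+\tau}\}|.\]
An $(N,M,\lambda;\ell)$ FHS set is a set of $M$ sequences in $\mF^N$ such that $H_{\bx\by}(\tau)\le\lambda$ whenever $\bx\ne\by$ or $\tau\neq0$.

Let $\lambda<N$. The $MN$ cyclic shifts of the sequences of such a set are distinct words, and any two agree in at most $\lambda$ positions. Hence they are determined by their first $\lambda+1$ symbols. This gives the Singleton bound \cite{Ding09,Yang11}
\begin{equation}\label{e:sing}
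MN\le\ell^{\lambda+1}.
\end{equation}
Conversely, let $\mC\subseteq\mF^N$ be closed under cyclic shifts, and suppose that distinct words of $\mC$ agree in at most $\lambda$ positions. Choosing one word from each shift orbit of size $N$ gives an FHS set with correlation at most $\lambda$.

Let $E$ be an elliptic curve over $\F_q$ with identity $O$. All bundles and maps are defined over $\F_q$. A subbundle is understood to have a locally free quotient. For a line bundle $\mL=\mO(D)$, let $[\mL]\in E(\F_q)$ be the sum of the geometric points of $D$, counted with multiplicity. We use the following standard facts.
\begin{itemize}
\item The map $\mL\mapsto[\mL]$ is additive. In each degree, it is a bijection from the isomorphism classes of line bundles to $E(\F_q)$.
\item If $t$ is the translation $x\mapsto x+g$, then $[t^*\mL]=[\mL]-(\deg\mL)g$.
\item For every vector bundle $\mW$, we have $h^0(\mW)-h^1(\mW)=\deg\mW$, and $H^1(\mW)$ is dual to ${\rm Hom}(\mW,\mO)$.
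\item We have $|E(\F_{q^d})|\le(q^{d/2}+1)^2$, which is at most $2q^d$ when $q\ge7$.
\end{itemize}

We also quote three results.

\begin{lemma}[\cite{Ruck,Voloch}]\label{l:ruck}
Let $q$ be a prime and let $m$ be an integer with $|m-q-1|\le2\sqrt q$. Then there is an elliptic curve $E$ over $\F_q$ such that $E(\F_q)$ is cyclic of order $m$.
\end{lemma}

\begin{lemma}[\cite{BHP}]\label{l:bhp}
For all large $x$, the interval $[x-x^{0.525},x]$ contains a prime.
\end{lemma}

\begin{lemma}[\cite{HB}]\label{l:hb}
Let $p_j$ be the $j$th prime. For every $\epsilon>0$,
\[\sum_{p_j\le x,\ p_{j+1}-p_j\ge\sqrt{p_j}}(p_{j+1}-p_j)=O_\epsilon(x^{3/5+\epsilon}).\]
\end{lemma}

The following notation is used throughout:
\begin{itemize}
\item $\PP(W)$ is the set of one-dimensional subspaces of an $\F_q$-vector space $W$;
\item $\pi_j=(q^j-1)/(q-1)$, so that $\pi_j\le q^{j-n}\pi_n$ for $j\le n$;
\item $n=\lambda+1$, and $e\in\{0,1\}$ is the residue of $n$ modulo $2$.
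\end{itemize}

\section{New construction of FHS sets}
Let $q,a,N,\lambda,b$ be as in Theorem \ref{t:1}. The parity hypothesis says that $N$ is odd if $e=1$. By Lemma \ref{l:ruck}, we can choose $E$ such that $E(\F_q)$ is cyclic of order $aN$. Let $P$ be a generator and put $g=aP$. Then $G=\langle g\rangle$ has order $N$, and we identify $E(\F_q)/G$ with $\Z_a$ by sending $P$ to $1$. Let $t$ be the translation by $g$.

We define a rank two bundle $\mV$ of degree $e$ as follows.
\begin{itemize}
\item If $e=0$, let $\mA_0$ be the line bundle of degree $0$ with $[\mA_0]=P$. Put $\mA=\mA_0^{\otimes N}$ and $\mV=\mO\oplus\mA$. Note that $\mA$ is nontrivial, because $a\ge2$.
\item If $e=1$, let $\mV$ be a nonsplit extension $0\to\mO\to\mV\to\mO(P)\to0$. It exists and is unique up to isomorphism, because ${\rm Ext}^1(\mO(P),\mO)=H^1(\mO(-P))$ has dimension one.
\end{itemize}
The image $\delta\in\Z_a$ of $[\det\mV]$ is $N$ if $e=0$, and $1$ if $e=1$.

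\begin{lemma}\label{l:h0}
No line bundle of positive degree has a nonzero map to $\mV$. If $\mL$ is a line bundle with $e-2\deg\mL>0$, then $h^0(\mV\otimes\mL^{-1})=e-2\deg\mL$.
\end{lemma}
\begin{proof}
The first statement is clear for $e=0$. For $e=1$, consider a nonzero map to $\mV$ from a line bundle of positive degree. It cannot land in $\mO$, so it induces a nonzero map to $\mO(P)$. By comparing degrees, the latter is an isomorphism. This splits the extension, which is a contradiction.

Now let $e-2\deg\mL>0$. The kernel of a nonzero map $\mV\to\mL$ would be a line bundle of degree at least $e-\deg\mL>e/2$, which is impossible. Thus $h^1(\mV\otimes\mL^{-1})=0$, and the formula follows from Riemann-Roch.
\end{proof}

Suppose that $\mK$ is a line bundle and $\psi:t^*\mV\to\mV\otimes\mK$ is an isomorphism. Then $\psi$ induces bijections of the projectivized fibres
\[\rho:\PP(\mV_{x+g})\longrightarrow\PP(\mV_x),\qquad x\in E(\F_q).\]
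To obtain sequences of period $N$, we need $N$ successive applications of $\rho$ to give the identity.

\begin{lemma}\label{l:act}
There are a line bundle $\mK$ of degree $0$ with $[\mK]\in G$ and an isomorphism $\psi:t^*\mV\to\mV\otimes\mK$ such that $\rho^N$ is the identity.
\end{lemma}
\begin{proof}
First let $e=0$. Since $\deg\mA_0=0$, there is an isomorphism $\phi_0:t^*\mA_0\to\mA_0$. As $t^N$ is the identity, the composite
\[\phi_0\circ t^*\phi_0\circ\cdots\circ(t^{N-1})^*\phi_0\]
is an automorphism of $\mA_0$, that is, a scalar $c\in\F_q^*$. The corresponding composite for $\phi=c^{-1}\phi_0^{\otimes N}:t^*\mA\to\mA$ is $c^{-N}c^N=1$. Thus we can take $\mK=\mO$ and $\psi={\rm id}\oplus\phi$.

Now let $e=1$. As $N$ is odd, there is $h\in G$ with $2h=g$. Let $\mK$ be the line bundle of degree $0$ with $[\mK]=-h$, and put $\mW=t^*\mV\otimes\mK^{-1}$. The determinant of $\mW$ has degree $1$ and class $P-g+2h=P$, so it is $\mO(P)$. By Lemma \ref{l:h0}, no line bundle of positive degree has a nonzero map to $\mW$. By Riemann-Roch, $\mW$ has a nonzero section. This section vanishes nowhere, since a zero at a closed point $Q$ would give a nonzero map $\mO(Q)\to\mW$. Hence $\mW$ is an extension of $\mO(P)$ by $\mO$. It is nonsplit, as there is no nonzero map $\mO(P)\to\mW$. Therefore $\mW\cong\mV$, and this gives $\psi$.

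The $N$-fold composite of $\psi$ is an isomorphism
\[\mV\longrightarrow\mV\otimes\mK\otimes t^*\mK\otimes\cdots\otimes(t^{N-1})^*\mK.\]
The product of the line bundles on the right has degree $0$ and class $-Nh=O$, so it is trivial. Thus $\rho^N$ is induced by an automorphism $\alpha$ of $\mV$. By Lemma \ref{l:h0} we have $h^0(\mV)=1$, so $\alpha$ multiplies the section $\mO\to\mV$ by a scalar $c$. Then $\alpha-c$ factors through a map $\mO(P)\to\mV$, which is zero. Hence $\alpha$ is a scalar and $\rho^N$ is the identity.
\end{proof}

Our sequences will come from the line subbundles of degree $d_0=(e-n)/2$. The next two lemmas count them and bound their intersections.

\begin{lemma}\label{l:count}
For every line bundle $\mL$ of degree $d_0$, at least $(1-5/q)q^{\lambda}$ subbundles of $\mV$ are isomorphic to $\mL$.
\end{lemma}
\begin{proof}
These subbundles correspond to the nowhere vanishing sections of $\mV\otimes\mL^{-1}$, taken up to scalars. By Lemma \ref{l:h0}, there are $\pi_n$ nonzero sections up to scalars. Those which vanish at a closed point $Q$ of degree $d$ are the sections of $\mV\otimes\mL(Q)^{-1}$. We distinguish three cases.

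If $2d>n$, then $\deg\mL(Q)>0$ and there are no such nonzero sections.

If $2d<n$, there are $\pi_{n-2d}\le q^{-2d}\pi_n$ of them up to scalars. There are at most $2q^d$ closed points of degree $d$. Thus this case removes at most $\sum_{d\ge1}2q^{-d}\pi_n=2\pi_n/(q-1)$ sections.

If $2d=n$, then $e=0$ and $\deg\mL(Q)=0$. A nonzero section exists only if $\mL(Q)$ is isomorphic to $\mO$ or to $\mA$. It is then unique up to scalars, because $\mA\not\cong\mO$. Each of the two possibilities confines $Q$ to a complete linear system of degree $d$, which has $\pi_d$ members. Thus this case removes at most $2\pi_d\le2\pi_n/q$ sections.

At least $(1-\frac4{q-1})\pi_n\ge(1-\frac5q)q^{n-1}$ sections remain.
\end{proof}

\begin{lemma}\label{l:meet}
Let $\mL$ and $\mL'$ be distinct line subbundles of $\mV$ of degree $d_0$ such that
\[[\det\mV]-[\mL]-[\mL']\notin G.\]
Then $\mL_x=\mL'_x$ for at most $\lambda$ points $x\in G$.
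\end{lemma}
\begin{proof}
Consider the wedge product $\mL\otimes\mL'\to\det\mV$. It is nonzero, because two subbundles with the same generic fibre are equal. Its zero divisor $Z$ is effective of degree $e-2d_0=n$, and the sum of its points is $[\det\mV]-[\mL]-[\mL']$. Furthermore, $\mL_x=\mL'_x$ if and only if $x$ lies in the support of $Z$.

Suppose that this happens at $n$ distinct points of $G$. Then $Z$ consists of exactly these points, and their sum lies in $G$. This contradicts the hypothesis. Hence it happens at no more than $n-1=\lambda$ points of $G$.
\end{proof}

\noindent\textbf{Construction of the FHS sets.}
\begin{enumerate}
\itemindent12pt
\item[Step 1:] Choose a set $B\subset\Z_a$ which contains exactly one element from each two-element orbit of the involution $\beta\mapsto\delta-\beta$, and no fixed point. Let $\Omega$ be the set of all line subbundles $\mL\subset\mV$ of degree $d_0$ such that $[\mL]$ modulo $G$ lies in $B$.

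\item[Step 2:] Take the $q+1$ elements of $\PP(\mV_O)$ as the frequencies. With $\rho$ as in Lemma \ref{l:act}, define for every $\mL\in\Omega$ the sequence
\[\bs_{\mL}=\big(\mL_O,\ \rho(\mL_g),\ \rho^2(\mL_{2g}),\ \dots,\ \rho^{N-1}(\mL_{(N-1)g})\big).\]

\item[Step 3:] Put $\mC=\{\bs_\mL:\mL\in\Omega\}$. The FHS set $\mS$ consists of one word from each shift orbit of size $N$ in $\mC$.
\end{enumerate}

\begin{lemma}\label{l:code}
The set $\mC$ is closed under cyclic shifts. Any two distinct words of $\mC$ agree in at most $\lambda$ positions, and $|\mC|\ge bN(1-5/q)q^\lambda$.
\end{lemma}
\begin{proof}
For $\mL\in\Omega$, let $T\mL=\psi(t^*\mL)\otimes\mK^{-1}$. This is a line subbundle of $\mV$ of degree $d_0$, with fibres $(T\mL)_x=\rho(\mL_{x+g})$. Its class is
\begin{equation}\label{e:shift}
[T\mL]=[\mL]-d_0g-[\mK].
\end{equation}
This is congruent to $[\mL]$ modulo $G$, so $T\mL\in\Omega$. The $i$th symbol of $\bs_{T\mL}$ is $\rho^{i+1}(\mL_{(i+1)g})$. As $\rho^N$ is the identity, $\bs_{T\mL}$ is the cyclic shift of $\bs_\mL$ by one position.

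The words $\bs_\mL$ and $\bs_{\mL'}$ agree at position $i$ if and only if $\mL_{ig}=\mL'_{ig}$. By Step 1, we have $\beta+\beta'\ne\delta$ for all $\beta,\beta'\in B$. Hence Lemma \ref{l:meet} applies to any two distinct members of $\Omega$, and their words agree in at most $\lambda$ positions. Since $\lambda<N$, this also shows that $|\mC|=|\Omega|$.

Finally, the involution in Step 1 has one fixed point if $a$ is odd. If $a$ is even, it has no fixed point for odd $\delta$, and two for even $\delta$. The latter occurs exactly when $N$ is even. In all cases $|B|=b$. Thus $bN$ isomorphism classes of line bundles are allowed in Step 1, and the lower bound follows from Lemma \ref{l:count}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:1}:}
\begin{proof}
By Lemma \ref{l:code}, the set $\mS$ has maximum Hamming correlation at most $\lambda$. It remains to count the words of $\mC$ whose orbit has size less than $N$.

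Such a word has period $N/p$ for some prime $p\mid N$. Note that $\lceil n/p\rceil\le N/p$. If two words of period $N/p$ agree in their first $\lceil n/p\rceil$ positions, then they agree in at least $n>\lambda$ positions, so they are equal. Hence $\mC$ has at most $(q+1)^{\lceil n/p\rceil}$ words of this period.

We claim that $\lceil n/p\rceil\le n/2$. This is clear for even $n$. For odd $n$, it holds because $n\ge3$ and $p\ge3$. Furthermore, $(q+1)^{n/2}\le(q+1)q^{n-2}\le2q^\lambda$. Thus at most $2\omega(N)q^\lambda$ words lie in short orbits, and
\[N|\mS|\ge bN(1-5/q)q^\lambda-2\omega(N)q^\lambda.\]
The asymptotic form follows from $bN\ge aN/4\ge(\sqrt q-1)^2/4$ and $\omega(N)\le\log_2N$. This completes the proof.
\end{proof}

For small $\lambda$, the family size can be computed exactly. If $\lambda=1$, then $\mV\otimes\mL^{-1}$ is a sum of two line bundles of degree $1$ whose sections vanish at different points. So each class contributes $q-1$ subbundles. If $\lambda=2$, each of the $aN$ rational points is the zero of exactly one section up to scalars, and no section has a zero divisor of degree two or more. So each class contributes $q^2+q+1-aN$ subbundles. By \eqref{e:shift}, the shift adds $g$ to the class in the first case and $3h$ in the second. Therefore
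\[
|\mS|=b(q-1)\quad\mbox{if }\lambda=1,\qquad
|\mS|=b(q^2+q+1-aN)\quad\mbox{if }\lambda=2\mbox{ and }3\nmid N.
\]
We illustrate the construction by the following examples.

\begin{ex}{\rm
Let $q=101$, $N=31$ and $a=3$, so that $b=1$. We obtain a $(31,100,1;102)$ FHS set and a $(31,10210,2;102)$ FHS set. For $\lambda=10$, Theorem \ref{t:1} gives more than $0.88\cdot101^{10}$ sequences. By \eqref{e:sing}, each of the three sets has the smallest possible correlation for its size.

The largest field of size at most $102$ available to method (1) is $\F_{61}$. For $\lambda=10$, it gives at most $61^{11}/31$ sequences, which is smaller by a factor of more than $60$.
}\end{ex}

\begin{ex}{\rm
Let $q=109$, $N=59$ and $a=2$, so that $b=1$. We obtain a $(59,108,1;110)$ FHS set and a $(59,11873,2;110)$ FHS set. Again, their correlations meet the Singleton bound. Here the length is more than half of the alphabet size, and no prime power up to $110$ is congruent to $\pm1$ modulo $59$.
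}\end{ex}

\section{FHS sets with arbitrary alphabet size}
An FHS set over $q+1$ frequencies is also an FHS set over any larger alphabet. To apply Theorem \ref{t:1}, we therefore need a prime which is slightly smaller than $\ell$ and close to a multiple of $N$.

\begin{lemma}\label{l:prime}
Let $\ell$ be sufficiently large, and let $1\le\lambda<N$ with $N\lambda\le\ell^{0.89}$. Then there are a prime $q\le\ell-1$ and an integer $a$ such that
\[|aN-q-1|\le2\sqrt q\qquad\mbox{and}\qquad(\lambda+1)(\ell-q)\le4\ell^{0.995}.\]
\end{lemma}
\begin{proof}
Note that $\lambda\le\ell^{0.445}$. Suppose first that $N\le2\sqrt\ell$. By Lemma \ref{l:bhp}, there is a prime $q\le\ell-1$ with $\ell-q\le\ell^{0.525}+1$. It satisfies the second inequality. The interval of length $4\sqrt q\ge N$ centred at $q+1$ contains a multiple of $N$, which gives the first inequality.

Now suppose that $N>2\sqrt\ell$, and put $H=N\ell^{0.105}\le\ell^{0.995}$. The interval $[\ell-H,\ell-1]$ contains at least $\ell^{0.105}-2$ multiples $y$ of $N$. The intervals $I_y=[y-\sqrt y,y]$ are pairwise disjoint, and their total length is at least $\ell^{0.605}/2$.

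If $I_y$ contains no prime, then it lies in a gap $(p_j,p_{j+1})$ with $p_j\le\ell$ and $p_{j+1}-p_j\ge\sqrt{p_j}$. By Lemma \ref{l:hb}, these gaps have total length $O(\ell^{0.601})$. Hence some $I_y$ contains a prime $q$. Put $a=y/N$. Then $|aN-q-1|\le\sqrt y\le2\sqrt q$, and
\[(\lambda+1)(\ell-q)\le2\lambda\cdot2H\le4\ell^{0.995}.\]
The proof is completed.
\end{proof}

For the case where $N$ and $\lambda$ are both even, we also use the elementary truncation mentioned in the introduction.

\begin{lemma}\label{l:trunc}
Let $p$ be a prime, let $1\le\lambda<N\le p$, and put $k=\lceil N/2\rceil$. Then there is an $(N,\lfloor p/k\rfloor(p^\lambda-1),\lambda;2p)$ FHS set.
\end{lemma}
\begin{proof}
The nonconstant polynomials of degree at most $\lambda$ over $\F_p$ form $p^\lambda-1$ orbits of size $p$ under translation of the variable. From each orbit, choose one polynomial $f_0$ and take its translates $f_0(x+jk)$ for $0\le j<\lfloor p/k\rfloor$. To each chosen polynomial $f$, attach the sequence with symbols $(f(i),\lfloor i/k\rfloor)$ for $0\le i<N$.

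Consider two such sequences, attached to $f$ and $f'$, and a delay $\tau$. A hit pairs two positions $i,i'$ in the same half of the period. Thus $d=i'-i$ satisfies $|d|<k$ and $d\equiv\tau\pmod N$. Since $N>2k-2$, there is at most one such $d$. All hits are therefore roots of the single polynomial $f(x)-f'(x+d)$. By the choice of translates, this polynomial is zero only if $f=f'$ and $d=0$. Otherwise it has at most $\lambda$ roots.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:2}:}
\begin{proof}
The upper bound is \eqref{e:sing}. Assume that $N$ or $\lambda$ is odd, and take $q$ and $a$ from Lemma \ref{l:prime}. Then $aN=(1+o(1))q$ and $a\to\infty$, so $b=(\frac12+o(1))q/N$. Furthermore,
\[\Big(\frac q\ell\Big)^{\lambda+1}\ge1-\frac{(\lambda+1)(\ell-q)}\ell\ge1-4\ell^{-0.005}.\]
By Theorem \ref{t:1}, we get $A(N,\lambda;\ell)\ge(\frac12-o(1))\ell^{\lambda+1}/N$.

Now let $N$ and $\lambda$ be even. The case just proved, applied to $\lambda-1$, gives $(\frac12-o(1))\ell^\lambda/N$ sequences. For the other bound, Lemma \ref{l:bhp} gives a prime $p\in[\ell/2-\ell^{0.525},\ell/2]$. As $\lambda\le\ell^{0.445}$, we have $(2p/\ell)^{\lambda+1}=1-o(1)$. Thus Lemma \ref{l:trunc} gives
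\[(1-o(1))\frac{2p^{\lambda+1}}N=(1-o(1))\,2^{-\lambda}\,\frac{\ell^{\lambda+1}}N\]
sequences over at most $\ell$ frequencies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:3}:}
\begin{proof}
The lower bound follows from \eqref{e:sing}, since $MN>\ell^s$ and $s<N$. Let $\lambda\in\{s,s+1,s+2\}$ be such that $N$ or $\lambda$ is odd. By Theorem \ref{t:2}, we have $A(N,\lambda;\ell)\ge\ell^{\lambda+1}/(3N)$ for large $\ell$. This is at least $M$ when $\lambda>s$, and also when $\lambda=s$ and $3MN\le\ell^{s+1}$. One of $s+1$ and $s+2$ is odd, and $\lambda=s+1$ is allowed if $N$ is odd or $s$ is even. All three assertions follow.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:4}:}
\begin{proof}
If $[3N-\sqrt{3N},3N]$ contains no prime, then $3N$ lies in one of the gaps counted in Lemma \ref{l:hb}. This happens for only $O(X^{0.61})$ integers $N\le X$.

For every other large $N$, take a prime $q$ in this interval and put $\ell=q+1$. Theorem \ref{t:1} applies with $a=3$ and $b=1$. It gives $(1-o(1))q^\lambda$ sequences, uniformly in $\lambda$. On the other hand, since $\lambda<N$,
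\[\frac{\ell^{\lambda+1}}N=\frac\ell N\Big(1+\frac1q\Big)^\lambda q^\lambda\le\big(3\exp(1/3)+o(1)\big)q^\lambda.\]
As $3\exp(1/3)<4.2$, the result follows.
\end{proof}

\section{Conclusion}
We constructed FHS sets from the line subbundles of a rank two bundle on an elliptic curve. The associated cyclic codes are nonlinear, and they escape the divisibility conditions which restrict linear cyclic MDS codes. For all lengths and all large alphabet sizes with $N\lambda\le\ell^{0.89}$, the largest family size is now known up to a factor $2+o(1)$ when $N$ or $\lambda$ is odd. The smallest correlation is known up to an additive constant for all parities.

Two questions remain. The first is whether the factor $2$ can be removed. The second is whether a constant factor can be reached when $N$ and $\lambda$ are both even. In that case the proof of Lemma \ref{l:act} breaks down, because the shift $g$ cannot be halved in $G$.

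\end{document}
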